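# Decompositions with spherical frontiers need not be shrinkable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodruff [Wo] proved that a decomposition of $S^3$ is shrinkable if each non-singleton element has arbitrarily small neighborhoods whose frontiers are 2-spheres missing all the non-singleton elements. Daverman [D1] asked whether the same is true in higher dimensions, and Gu [G2] showed that it is when the spheres have the mismatch property. We show that the answer is negative in every dimension $n\ge 4$, even for null decompositions. The method comes from Ancel's work [A] on squeezable and squashable sets, which we apply to *pairings*, that is, compact zero-dimensional families of pairs of points. We squash part of an arbitrary pairing onto a wild sphere, so that the remaining pairs miss the sphere and all the large ones lie inside it. Repeating this recursively produces a null decomposition with spherical frontiers. If that decomposition is shrinkable, then the pairing is squeezable. The pairing underlying Eaton's dogbone space is not squeezable, so it yields a counterexample.

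## 1. Introduction.

Suppose that an $n$-manifold $M$ is partitioned into compact sets, and that the map collapsing each of them to a point is closed. The partition $\mathcal G$ is then called an (upper semi-continuous) *decomposition* of $M$. It is *shrinkable* if its elements can be made arbitrarily small by homeomorphisms of $M$ that move points arbitrarily little as measured in $M/\mathcal G$. One would like to recognize shrinkability from the way the individual elements sit in $M$, and the following condition is a natural candidate. We say that $\mathcal G$ has *spherical frontiers* if every non-singleton element has arbitrarily small neighborhoods whose frontiers are $(n-1)$-spheres that miss every non-singleton element. The spheres are allowed to be wild.

In 1977 Woodruff [Wo] proved that decompositions of $S^3$ with spherical frontiers are shrinkable. On page 61 of his 1986 book [D1], Daverman asked whether this holds for decompositions of $\mathbb R^n$. Gu states the question as a conjecture in [G1] and [G2], and proves it under additional hypotheses on the spheres. The hypothesis in [G2] is the *mismatch property*: each sphere contains two disjoint $F_\sigma$ sets whose unions with the two respective complementary domains are 1-ULC. Non-shrinkable null decompositions were constructed by Bing [B2], Daverman [D2] and Daverman-Walsh [DW], but those constructions do not supply the spheres. This article answers Daverman's question negatively for every $n\ge4$, with a null decomposition (Corollary 1).

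The idea is taken from [A]. There Ancel passes to a limit of homeomorphisms that *squeeze* a set, and obtains a map of the ambient space to itself that *squashes* the set to a point. Since the ambient space is unchanged, the process can be repeated on what remains, and at the end the squashing maps can be traded back for homeomorphisms. He uses this recursion to prove a shrinking theorem. We use it to carry a known obstruction to shrinking over to a decomposition that has the required spheres. Whatever cannot be kept off a sphere is squashed to single points of that sphere.

Two other ingredients are classical. The obstruction is Eaton's [Ea], and we reprove it in the form we need as Theorem 1. The scheme of making all pieces but one small, and gathering the rest together, goes back to [B2] and to the amalgamation technique of Edwards [Ed]; compare [D2]. The new steps are Theorems 2 through 6.

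## 2. Basic properties of spheres and zero-dimensional sets.

**Notation.** Throughout, $n\ge4$ and we work in $\mathbb R^n$. The open $\epsilon$-neighborhood of $A$ is $\mathcal N(A,\epsilon)$. For a bounded open set $V$, let $\mathcal H(V)$ be the group of homeomorphisms of $\mathbb R^n$ that are the identity off a compact subset of $V$. These are uniformly continuous and preserve each component of $V$. Let $\mathrm{cl}(\mathcal H(V))$ be the set of their uniform limits. A collection of sets is *null* if, for each $\epsilon>0$, only finitely many of them have diameter $\geq\epsilon$. A null collection of disjoint compact sets, together with the remaining points, is a decomposition.

**Definition.** A *dust* is a compact totally disconnected subset of $\mathbb R^n$. A *ball* is a PL $n$-ball. A *lump* is a compact connected PL $n$-manifold in $\mathbb R^n$ with connected boundary. A *sphere* is any subset of $\mathbb R^n$ homeomorphic to $S^{n-1}$. The two components of its complement are its *sides*, the *inside* and the *outside*, and the sphere is the frontier of each. If $D$ is a side of a sphere, an open set $G$ is *$D$-connected* if $G\cap D$ is non-empty and connected.

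We use the following standard facts.

- **(F1)** A connected open set remains connected after the removal of a closed set of dimension $\le1$ [HW, Chapter IV], or of finitely many disjoint lumps that it contains.

- **(F2)** A dust in an open set $V$ is covered by the interiors of finitely many disjoint, arbitrarily small lumps in $V$. (Take a PL manifold neighborhood with small components, add to each component its bounded complementary domains, and keep the maximal sets.) If $V$ is connected, these lumps can be tubed together into a single lump in $V$.

- **(F3)** Finitely many disjoint balls in a connected bounded open set $V$ can be carried into any non-empty open subset of $V$ by an element of $\mathcal H(V)$.

- **(F4)** If $D$ is a side of a sphere, every point of $\bar D$ has arbitrarily small $D$-connected neighborhoods. This is the uniform local connectedness of $D$ [Wi, Chapter II].

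- **(F5)** If $f\in\mathrm{cl}(\mathcal H(V))$ is injective on a sphere $S$, then $f$ maps the closed inside of $S$ into the closed inside of $f(S)$, and likewise for the outsides. Indeed, a point $y\notin S$ is inside $S$ exactly when $S\to\mathbb R^n-\{y\}$ is not null-homotopic, and this property is unaffected by small changes of the map and of the point.

**Definition.** A *web* on a non-empty dust $Y$ is a continuum $J\ne Y$ that is the union of $Y$ and countably many straight segments, all but finitely many of which lie in any given neighborhood of $Y$. A web is 1-dimensional.

**Lemma 1.** Let $D$ be a side of a sphere $S$.

(a) Every continuum in $\bar D$ has arbitrarily small $D$-connected neighborhoods.

(b) If $G$ is a connected open set and $G\cap S$ is non-empty and connected, then $G$ is $D$-connected.

(c) Let $Y\subset\bar D$ be a non-empty dust in a $D$-connected open set $G$, and let $L$ be a closed set of dimension $\le1$. Then there is a web $J\subset G$ on $Y$ with $J-Y\subset D-L$.

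**Proof.** (a) By (F4), cover the continuum by finitely many small $D$-connected open sets that meet it. Two of these that share a point of the continuum also share a point of $D$. Hence their union is $D$-connected.

(b) Since $G$ is connected, each component of $G\cap D$ has a frontier point in $G\cap S$. By (F4), each point of $G\cap S$ is in the closure of exactly one such component, and that component is a locally constant function of the point. So there is only one component.

(c) We may assume $Y\subset L$. Let $\mathcal C_0=\{G\}$. For $m\ge1$, choose a finite cover $\mathcal C_m$ of $Y$ by $D$-connected open sets of diameter $<1/m$. Require that each meet $Y$ and lie in a member of $\mathcal C_{m-1}$, called its parent. In each of these sets choose a point of $D-L$. By (F1), we can join this point to the point chosen in the parent by a polygonal arc that lies in the parent and in $D-L$. Let $J$ be the union of $Y$ and all these arcs. ∎

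**Definition.** A dust is *$\delta$-tame* if it is covered by the interiors of finitely many disjoint balls of diameter $<\delta$. It is *tame* if it is $\delta$-tame for every $\delta>0$. When we cover a dust by balls or small lumps, we discard those that miss it.

The next lemma combines Klee's trick [K] with the sum theorem for tame dusts (compare [B1]).

**Lemma 2.** For every $\delta>0$, every dust is the union of two disjoint $\delta$-tame dusts.

**Proof.** First, a dust $Z\subset\mathbb R^{n-1}\times\{0\}$ is tame. Partition it into finitely many closed sets $Z_j$, each interior to an $(n-1)$-cube $I_j$ of diameter $<\delta/4$. Choose a PL function $\psi:\mathbb R^{n-1}\to[0,\delta/4]$ that takes distinct constant values $c_j$ on the sets $Z_j$. For small $\eta$, the required balls are
$$\{(y,t): y\in I_j,\ |t+\psi(y)-c_j|\le\eta\}.$$

Second, the union of two tame dusts $Z_1$ and $Z_2$ is tame. Cover $Z_1$ by the interiors of disjoint small balls $B_i$, and cover $Z_2$ by the interiors of much smaller disjoint balls. A PL homeomorphism $u$ supported in the latter balls moves $Z_2$ off $\bigcup\partial B_i$. The balls $u^{-1}(B_i)$ are still small, their interiors still cover $Z_1$, and their boundaries miss $Z_2$. The part of $Z_2$ outside them is compact and tame, so we can cover it by further disjoint small balls that miss them.

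Now let $Z$ be any dust. Cut a large cube around $Z$ into cubes of diameter $<\delta$ by finitely many hyperplanes. The part of $Z$ in these hyperplanes is tame, so it has a $\delta$-tame neighborhood $Z''$ that is open and closed in $Z$. The dust $Z-Z''$ lies in the interiors of the small cubes, so it too is $\delta$-tame. ∎

## 3. Squeezable pairings.

**Definition.** A *pairing* $(X,a,b)$ in a bounded open set $V$ consists of a compact zero-dimensional metric space $X$ and two embeddings $a,b:X\to V$ with disjoint images. Its *pairs* are the sets $\{a(x),b(x)\}$. For $E\subset X$ we write $[E]=a(E)\cup b(E)$. The pairing is *squeezable in $V$* if for every $\delta>0$ there is an $h\in\mathcal H(V)$ such that $|h a(x)-h b(x)|<\delta$ for all $x\in X$.

We prove two theorems about squeezing. The first is the mixing argument of Eaton [Ea], applied to the Cantor sets of Blankinship [Bl].

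**Theorem 1.** There is a pairing in a connected bounded open set $V$ that is not squeezable in $V$.

**Proof.** A *tube* is a PL copy of $B^2\times(S^1)^{n-2}$. A *core* of it is a tube $B'\times(S^1)^{n-2}$, where $B'$ is a disk in $\operatorname{int}B^2$. A finite non-empty family of disjoint tubes in the interior of a tube $T$ is *incompressible in $T$* if, after their interiors are deleted from $T$, each boundary component of the remaining manifold is $\pi_1$-injective in it.

A single core is incompressible. By van Kampen's theorem, a family stays incompressible if each member is replaced by a family incompressible in that member. Antoine's chain of solid tori in $B^2\times S^1$ has an exterior with incompressible boundary, so its product with $(S^1)^{n-3}$ is an incompressible family. Making this substitution in each circle factor in turn, as in [Bl], gives incompressible families of arbitrarily small tubes.

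Let $M$ consist of two disjoint tubes $T_0$ and $T_0'$ joined by a 1-handle, and let $V=\operatorname{int}M$. Declare $T_0$ and $T_0'$ to be *matched* at stage $0$. Suppose $T$ and $T'$ are matched at stage $m$. Choose incompressible families $T_1,\dots,T_r$ in $T$ and $T_1',\dots,T_s'$ in $T'$, with all diameters $<2^{-m}$. Choose disjoint cores $T_{i1},\dots,T_{is}$ of each $T_i$, and disjoint cores $T'_{1j},\dots,T'_{rj}$ of each $T'_j$. Match $T_{ij}$ with $T'_{ij}$ at stage $m+1$. Let $X$ be the space of descending sequences of matched tubes, and let $a(x)\in T_0$ and $b(x)\in T_0'$ be the two points determined by $x\in X$.

Let $\Delta$ and $\Delta'$ be meridian disks of $T_0$ and $T_0'$ that miss the 1-handle. Suppose $h\in\mathcal H(V)$ makes the diameter of every pair less than the distance from $\Delta$ to $\Delta'$. By compactness there is a stage at which, whenever $T$ and $T'$ are matched, either $T$ misses $h^{-1}(\Delta)$ or $T'$ misses $h^{-1}(\Delta')$.

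Call a tube in $T_0$ *clear* if some family incompressible in it misses $h^{-1}(\Delta)$. Define clear tubes in $T_0'$ in the same way, using $\Delta'$. At the stage just found, one of any two matched tubes is clear. This property passes to each earlier stage, as follows. If for every $i$ some $T_{ij}$ is clear, then every $T_i$ is clear, and so is $T$. Otherwise there is an $i$ for which every $T'_{ij}$ is clear. Then every $T'_j$ is clear, and so is $T'$.

Thus $T_0$ or $T_0'$ is clear, say $T_0$. There is a retraction $M\to T_0$ that sends $M-T_0$ into $\partial T_0$. Applying it to $h^{-1}(\Delta)$ contracts the meridian $\partial\Delta$ in the complement of an incompressible family. This is a contradiction. ∎

The second theorem squeezes a pairing that has one tame end on a sphere. It depends on the following lemma, which is the only place where we need $n\ge4$ rather than $n\geq 3$.

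**Lemma 3.** Let $K$ be a finite union of disjoint lumps in a bounded open set $V$. Let $P_j=Q_j\cup\tau_j$ be finitely many disjoint subsets of $V$ with these properties.

- $Q_j$ is a connected union of finitely many disjoint balls and finitely many segments, and it lies in a convex subset of $V-K$.
- $\tau_j$ is a polygonal arc that meets $Q_j$ exactly in one endpoint and meets $K$ exactly in its other endpoint $p_j$.

Then for every $\epsilon>0$ there is an $h\in\mathcal H(V)$ that is the identity on $K$ and satisfies $h(P_j)\subset\mathcal N(p_j,\epsilon)$ for each $j$.

**Proof.** Each ball in $P_j$ collapses to a cone on the finite set where the rest of $P_j$ is attached to it. Thus $P_j$ collapses to a connected graph $\Gamma_j\supset\tau_j$. Every loop in $\Gamma_j$ is null-homotopic in the manifold $V-\operatorname{int}K$. So the inclusion of $\bigcup\Gamma_j$ into this manifold is homotopic, keeping short segments at the points $p_j$ fixed, to a PL embedding that takes each $\Gamma_j$ into $\mathcal N(p_j,\epsilon)$ and meets $K$ only in the points $p_j$.

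In a PL manifold of dimension $\ge4$, proper PL embeddings of a finite graph that agree near the boundary and are homotopic relative to it are ambient isotopic, with compact support and keeping the boundary fixed. (This is general position together with isotopy extension in codimension three; see [H].) Hence some $h_1\in\mathcal H(V)$ fixes $K$ and takes each $\Gamma_j$ into $\mathcal N(p_j,\epsilon)$. By regular neighborhood theory, some $h_2\in\mathcal H(V-K)$ supported near the balls takes each $P_j$ into the neighborhood $h_1^{-1}(\mathcal N(p_j,\epsilon))$ of $\Gamma_j$. Let $h=h_1\circ h_2$. ∎

**Theorem 2.** Let $D$ be a side of a sphere $S$. Let $(F,a,b)$ be a pairing in a bounded $D$-connected open set $V$ such that $a(F)$ is a tame subset of $S$ and $b(F)\subset D$. Let $Z$ be a dust containing $[F]$, and let $\epsilon>0$. Then there are

- a partition of $F$ into finitely many non-empty closed sets $F_i$ of diameter $<\epsilon$,
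- $D$-connected open sets $V_i\supset[F_i]$ with disjoint closures in $V$, and
- a homeomorphism $h\in\mathcal H(V)$,

such that $\operatorname{diam}h(V_i)<\epsilon$ and $V_i\cap(S\cup Z)\subset\mathcal N([F_i],\epsilon)$ for each $i$.

**Proof.** Cover $b(F)$ by the interiors of disjoint lumps $K_i\subset V\cap D$ of diameter $<\epsilon/2$, so small that the sets $F_i=b^{-1}(K_i)$ have diameter $<\epsilon$. Let $K=\bigcup K_i$. By (F4), we can partition $a(F)$ into finitely many non-empty closed sets $Y_j$ such that $Y_j$ lies in a single set $a(F_{i(j)})$, and also in a $D$-connected open set $G_j$ whose convex hull is in $V-K$.

Apply Lemma 1(c) to one $j$ at a time, taking $L$ to be the union of $Z$ and the webs already chosen. This gives disjoint webs $J_j\subset G_j$ on the $Y_j$, with $J_j-Y_j\subset D-Z$. By (F1), we can then choose, one at a time, disjoint polygonal arcs $\tau_j\subset(V\cap D)-Z$ such that $\tau_j$ runs from $J_j$ to $\partial K_{i(j)}$ and otherwise misses $K$ and all the webs.

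Since $a(F)$ is tame, it is covered by the interiors of disjoint balls so small that those meeting $Y_j$ lie in $G_j$ and miss the other webs and all the arcs. Let $Q_j$ be the union of $J_j$ and the balls that meet $Y_j$. All but finitely many segments of $J_j$ lie in these balls. So Lemma 3 applies with $\epsilon/4$ in place of $\epsilon$, and it gives $h$.

Let $E_i$ be the union of $K_i$ and the sets $J_j\cup\tau_j$ with $i(j)=i$. The $E_i$ are disjoint continua in $V\cap\bar D$, and
$$[F_i]\subset E_i,\qquad \operatorname{diam}h(E_i)<\epsilon,\qquad E_i\cap(S\cup Z)\subset a(F_i)\cup K_i\subset\mathcal N([F_i],\epsilon).$$
By Lemma 1(a), we may take $V_i$ to be a sufficiently small $D$-connected neighborhood of $E_i$. ∎

## 4. Squashing pairings onto spheres.

We now turn these squeezes into a squash, by the limiting process used to prove Theorem 3 of [A]. The control in Theorem 2 keeps the sphere embedded.

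**Theorem 3.** Let $S$, $D$, $(F,a,b)$, $V$ and $Z$ be as in Theorem 2. Then there is an $f\in\mathrm{cl}(\mathcal H(V))$ with $f(V)\subset V$ such that two distinct points of $S\cup Z$ have the same image under $f$ if and only if they form a pair. In particular, $f$ is injective on $S$.

**Proof.** We construct homeomorphisms $k_m\in\mathcal H(V)$ and finite families $\mathcal V_m$ of disjoint $D$-connected open sets. Each $U\in\mathcal V_m$ comes with a closed set $F_U\subset F$ such that $[F_U]\subset U$, and these sets partition $F$. Begin with $k_0=\mathrm{id}$ and $\mathcal V_0=\{V\}$.

Given $k_{m-1}$, choose $\epsilon_m<2^{-m}$ so that $k_{m-1}$ takes sets of diameter $<\epsilon_m$ to sets of diameter $<2^{-m}$. For each $U\in\mathcal V_{m-1}$, apply Theorem 2 to $F_U$, $U$ and $\epsilon_m$. Let $\mathcal V_m$ consist of all the resulting open sets. Let $h_m$ be the composition of the resulting homeomorphisms, which have disjoint supports, and put $k_m=k_{m-1}\circ h_m$.

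Let $m\geq1$ and $U\in\mathcal V_m$. Then $\operatorname{diam}k_m(U)<2^{-m}$. For $l\ge m$ we have $k_l(U)=k_m(U)$, and $k_l=k_m$ off $\bigcup\mathcal V_m$. So the $k_m$ converge uniformly to a map $f\in\mathrm{cl}(\mathcal H(V))$. Since the members of $\mathcal V_{m+1}$ have their closures in members of $\mathcal V_m$, we have for all $m\geq 0$
$$f=k_m\ \text{ off }\textstyle\bigcup\mathcal V_m,\qquad f(U)\subset k_m(U)\ \text{ for }U\in\mathcal V_m .$$
Hence $f(V)\subset V$, and $f$ sends each pair to a point.

Conversely, let $y$ and $y'$ be distinct points of $S\cup Z$ with $f(y)=f(y')$. Since $k_m$ is injective, the displayed relations show that $y$ and $y'$ lie in a common $U_m\in\mathcal V_m$ for every $m$. The sets $F_{U_m}$ decrease to a single point $x$, and $y,y'\in\mathcal N([F_{U_m}],2^{-m})$ for $m\ge1$. Therefore $\{y,y'\}=\{a(x),b(x)\}$. ∎

To use Theorem 3 we need spheres that meet a given dust in a tame set. A sphere cannot in general be pushed across a wild dust. It can, however, be pushed across all but a tame part.

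**Theorem 4.** Let $D$ be a side of a sphere $S$. Let $Z$ be a dust in a bounded open set $W$, each component of which meets $S$. Then there is a $g\in\mathrm{cl}(\mathcal H(W))$ that is injective on $S$, maps each component of $W$ into itself, and has the following properties: $Z$ lies in the closure of the side of $g(S)$ corresponding to $D$, and $Z\cap g(S)$ is tame.

Note that $g(S)-W=S-W$, and that by (F5) the points outside $W\cup S$ do not change sides.

**Proof.** After deleting a point of $S-Z$ from $W$, we may assume $S\not\subset W$. Let $g_0=\mathrm{id}$, $W_0=W$ and $Z_0=Z$. For $m\ge1$ we construct homeomorphisms $g_m$, open sets $W_m$ and dusts $Z_m=Z\cap W_m$ with these properties.

1. $g_m\circ g_{m-1}^{-1}\in\mathcal H(W_{m-1})$, and $W_m$ is the interior of a finite union of disjoint lumps in $W_{m-1}$.
2. $Z_m$ is $2^{-m}$-tame, and $Z-Z_m\subset g_m(D)$.
3. Each component $U$ of $W_m$ meets $g_m(S)$, and both $U$ and $S\cap g_m^{-1}(U)$ have diameter $<2^{-m}$.

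By Lemma 2, write $Z_{m-1}$ as a disjoint union of dusts $Z_m$ and $Z''$, each covered by the interiors of disjoint balls in $W_{m-1}$ of diameter $<2^{-m}$. Every component of $W_{m-1}$ meets $g_{m-1}(D)$. So by (F3), some $u\in\mathcal H(W_{m-1})$ carries $Z''$ into $g_{m-1}(D)$. The homeomorphism $\gamma=u^{-1}\circ g_{m-1}$ then satisfies $Z-Z_m\subset\gamma(D)$.

Cover $Z_m$ by the interiors of disjoint lumps $N\subset W_{m-1}-Z''$, so small that $N$ and $\gamma^{-1}(N)$ have diameter $<2^{-m}$. Let $W_m$ be the union of their interiors. It remains to make the sphere meet each of these interiors, and we treat the lumps one at a time.

Suppose $\operatorname{int}N$ misses $\gamma(S)$. Let $U$ be the component of $W_{m-1}$ containing $N$, and obtain $U'$ from $U$ by removing $Z''$ and the other lumps. By (F1), $U'$ is connected. It meets $\gamma(S)$, because the connected set $\gamma(S)$ meets both $U$ and its complement, while $U-U'$ is compact. So some arc in $U'$ starts in $\operatorname{int}N$ and meets $\gamma(S)$ only at its other endpoint $q$. Choose a connected open neighborhood $O\subset U'$ of this arc so thin that $\operatorname{diam}(S\cap\gamma^{-1}(O))<2^{-m}$. Follow $\gamma$ by an element of $\mathcal H(O)$ that moves $q$ into $\operatorname{int}N$. This achieves (3) for $N$, and it does not affect (2) or the other lumps. When all the lumps have been treated, we have $g_m$.

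By (1) and (3), the $g_m$ converge uniformly to a map $g$. By (1), $g(y)=g_m(y)$ whenever $g_m(y)\notin W_m$, and $g^{-1}(U)=g_m^{-1}(U)$ for each component $U$ of $W_m$. Thus a point outside some $W_m$ has only one preimage. A point in every $W_m$ has at most one preimage in $S$, by (3). So $g$ is injective on $S$.

A point of $Z-Z_m$ has its only preimage in $D$. By (F5), it lies on the side of $g(S)$ corresponding to $D$. A point of $\bigcap Z_m$ lies on $g(S)$, by (3). Hence $Z\cap g(S)=\bigcap Z_m$, which is tame by (2). ∎

Theorems 3 and 4 combine to give one step of the recursion. No tameness is assumed in the next theorem, so it can be applied again to its own output.

**Theorem 5.** Let $(X,a,b)$ be a pairing in a connected bounded open set $V$, and let $\epsilon>0$. Then there are a sphere $\Sigma$ whose closed inside lies in $V$, a map $f\in\mathrm{cl}(\mathcal H(V))$, and, for $k$ in some subset of $\{0,1,2,\dots\}$, non-empty compact sets $X_k\subset X$ and connected open sets $V_k$, with the following properties.

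(a) The closures $\bar V_k$ form a null collection of disjoint subsets of $V-\Sigma$, and their union with $\Sigma$ is compact.

(b) $V_0$, if present, lies inside $\Sigma$, and $\operatorname{diam}V_k<\epsilon$ for $k\ge1$.

(c) The restrictions of $fa$ and $fb$ to $X_k$ form a pairing in $V_k$, and $fa(x)=fb(x)$ for $x\notin\bigcup X_k$.

**Proof.** Let $Z=[X]$.

*Step 1: dividing the pairs.* Cover $b(X)$ by the interiors of disjoint lumps $N_1,N_2,\ldots, N_r$ in $V-a(X)$ of diameter $<\epsilon/2$. Cover $a(X)$ by the interiors of finitely many disjoint lumps $A_j$. Take these so small that the convex hull of $A_j$ lies in $V-\bigcup N_i$ and $b(a^{-1}(A_j))$ lies in a single lump $N_{i(j)}$. Let $A=\bigcup A_j$.

By Lemma 2, $X$ is the disjoint union of closed sets $X'$ and $X''$ such that each of $a(X')$ and $a(X'')$ is covered by the interiors of finitely many disjoint balls in $\operatorname{int}A$. The pairs from $X'$ will be made small, and those from $X''$ will be enclosed by the sphere.

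By (F1) and (F2), choose lumps $K_i\subset\operatorname{int}N_i-b(X'')$ with $b(X')\cap N_i\subset\operatorname{int}K_i$. Let $K=\bigcup K_i$. Choose disjoint polygonal arcs $\tau_j\subset V-Z$ such that $\tau_j$ runs from $\partial A_j$ to $\partial K_{i(j)}$ and otherwise misses $A\cup K$. Let $\tau=\bigcup\tau_j$.

*Step 2: the sphere.* In $V-(K\cup\tau)$, choose a polygonal tree that has an endpoint in each $\operatorname{int}A_j$ and crosses each $\partial A_j$ exactly once, transversely. A thin regular neighborhood of the tree is a ball $B$ such that each $\partial B\cap\operatorname{int}A_j$ is non-empty and connected. We alter $\partial B$ three times.

- By (F3), move it by an element of $\mathcal H(\operatorname{int}A)$ so that it encloses $a(X'')$.
- Apply Theorem 4 to the outside, the dust $a(X')$, and the open set $\operatorname{int}A-a(X'')$.
- Apply Theorem 4 to the inside, the dust $b(X'')$, and the open set $V-(A\cup K\cup\tau)$.

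In both applications, (F1) shows that every component of the open set meets the sphere. Call the resulting sphere $S$, its inside $C$, and its outside $D$. Then $\bar C\subset V$ and $K\cup\tau\subset D$, and
$$a(X')\subset\bar D,\qquad b(X')\subset D,\qquad a(X'')\subset C,\qquad b(X'')\subset\bar C .$$
The sets $a(X')\cap S$ and $b(X'')\cap S$ are tame. Each $S\cap\operatorname{int}A_j$ is a continuous image of $\partial B\cap\operatorname{int}A_j$. So $\operatorname{int}A_j$ is $D$-connected, by Lemma 1(b).

*Step 3: squeezing the pairs from $X'$.* Consider those $j$ for which $Y_j=a(X')\cap A_j$ is non-empty. Choose a web $J_j\subset\operatorname{int}A_j$ on $Y_j$ with $J_j-Y_j\subset D$. Join the point $\tau_j\cap A_j$ to $J_j$ by a polygonal arc $\sigma_j$ that otherwise lies in $D\cap\operatorname{int}A_j$. Let $Q_j\subset A_j$ be the union of $J_j$, $\sigma_j$, and those balls in the cover of $a(X')$ from Step 1 that meet $Y_j$. Apply Lemma 3 to the sets $Q_j\cup\tau_j$, with $\epsilon/4$, to obtain $h\in\mathcal H(V)$.

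For $i\ge1$, let $E_i$ be the union of $K_i$ and the sets $J_j\cup\sigma_j\cup\tau_j$ with $i(j)=i$. These are disjoint continua in $V\cap\bar D$ with $\operatorname{diam}h(E_i)<\epsilon$, and each pair from $X'$ lies in one of them. If $X''$ is non-empty, let $E_0$ be a web on $[X'']$ with $E_0-[X'']\subset C$. It misses the other $E_i$, because it meets $S$ only in $b(X'')$ and they meet $S$ only in $a(X')$.

By Lemma 1(a), the $E_i$ have disjoint open neighborhoods $O_i\subset V$ such that $O_0$ is $C$-connected and, for $i\ge1$, $O_i$ is $D$-connected and $\operatorname{diam}h(O_i)<\epsilon$.

*Step 4: squashing the pairs that meet $S$.* Let $F$ be the closed set of all $x\in X$ whose pair meets $S$. Each such pair has exactly one point on $S$. In each $O_i$, apply Theorem 3 to the dust $Z$ and to the pairs from $F$ that lie in $O_i$. In $O_0$, use the side $C$ and exchange the roles of $a$ and $b$. The resulting maps combine to give $\phi\in\mathrm{cl}(\mathcal H(V))$ with $\phi(O_i)\subset O_i$. Let $f=h\circ\phi$.

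On $S\cup Z$, the map $f$ identifies $a(x)$ with $b(x)$ for $x\in F$ and makes no other identifications. So $\Sigma=f(S)$ is a sphere, and $f(Z)=fa(X)\cup fb(X)$ is a dust. Let $C^*$ and $D^*$ be the inside and outside of $\Sigma$. Since $f(V)\subset V$ and $f$ fixes all other points, (F5) gives the following.

- The closure of $C^*$ lies in $V$.
- $f([X''-F])\subset C^*$ and $f([X'-F])\subset D^*$.
- For $i\ge1$, $f(E_i)$ is a continuum of diameter $<\epsilon$ in $V\cap\overline{D^*}$.

*Step 5: regrouping.* Partition $X-F$ into finitely or countably many non-empty compact open sets $X_1,X_2,\dots$ that form a null collection, with each $[X_k]$ in a single $E_i$. Let $Z_k=f([X_k])$. Then $Z_k$ lies in a connected open set $G_k\subset V-\Sigma$. If $X_k\subset X''$, we can take $G_k=C^*$. If $X_k\subset X'$, Lemma 1(a) applied to $f(E_i)$ lets us take $\operatorname{diam}G_k<\epsilon$.

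Suppose there are infinitely many $X_k$. A compact subset of $X-F$ meets only finitely many of them, so they approach $F$. Since $fa=fb$ on $F$, the sets $Z_k$ approach $\Sigma$ and their diameters tend to $0$. By (F4) and the compactness of $\Sigma$, we can rechoose $G_k$ for large $k$, with diameter $<\epsilon$, so that $\operatorname{diam}G_k\to0$.

In either case, only finitely many $G_k$ have diameter $\ge\epsilon$, and all of those lie in $C^*$. If there are any, merge the corresponding sets $X_k$ into a single set $X_0$, and put $Z_0=f([X_0])$ and $G_0=C^*$.

Use Lemma 1(c) to choose, one at a time, webs in $G_k$ on $Z_k$ that miss the earlier webs and the rest of $f(Z)$. These webs are disjoint and accumulate only on $\Sigma$. So they have connected open neighborhoods $V_k$ with disjoint closures $\bar V_k\subset G_k$. Properties (a), (b) and (c) follow. ∎

## 5. The recursion.

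The next theorem plays the role of Theorem 4 of [A]. It shows that a pairing is squeezable if what is left of it after repeated squashing can be squeezed.

**Theorem 6.** Let $(X,a,b)$ be a pairing in a connected bounded open set $V$. Then there is a null decomposition $\mathcal G$ of $\mathbb R^n$ with the following properties.

(a) The non-singleton elements of $\mathcal G$ lie in a compact subset of $V$.

(b) Each non-singleton element lies inside spheres that miss every non-singleton element and whose closed insides form a neighborhood basis for it.

(c) If for every $\delta>0$ some $h\in\mathcal H(V)$ satisfies $\operatorname{diam}h(G)<\delta$ for all $G\in\mathcal G$, then $(X,a,b)$ is squeezable in $V$.

**Proof.** Assign a number $\epsilon_w>0$ to each finite word $w$ in the letters $0,1,2,\dots$, so that only finitely many of these numbers exceed any given positive bound. We build a tree of such words. Each word $w$ in the tree carries a pairing $(X_w,a_w,b_w)$ in a connected open set $V_w$, and the empty word carries $(X,a,b)$ and $V$.

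Given $w$ in the tree, apply Theorem 5 to its pairing, with $\epsilon_w$. Call the resulting sphere $\Sigma_w$ and the resulting map $f_w$. The children of $w$ are the words $wk$, where $k$ runs over the resulting index set, and they carry the resulting pairings and open sets.

Distinct words of equal length have disjoint sets $\bar V_w$. By Theorem 5(a), (b) and the choice of the $\epsilon_w$,

$(*)$ the sets $V_u$, where $u$ ends in a non-zero letter, form a null collection.

For each infinite branch $\beta$ of the tree, let $G_\beta$ be the intersection of the sets $\bar V_w$ over the initial words $w$ of $\beta$. The $G_\beta$ are disjoint continua. By $(*)$, $G_\beta$ is a point unless the letters of $\beta$ are eventually $0$. An eventually zero branch other than $000\cdots$ has the form $u000\cdots$ for a unique word $u$ ending in a non-zero letter, and then $G_\beta\subset V_u$. So the $G_\beta$ form a null collection. Let $\mathcal G$ consist of these sets and the remaining points. Property (a) follows from Theorem 5(a).

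Every sphere $\Sigma_w$ misses every $G_\beta$. Indeed, if $\beta$ begins with $w$, then $G_\beta$ lies in some $V_{wk}$, and otherwise $G_\beta$ misses $V_w$. Now suppose $G_\beta$ is not a point. For every sufficiently long initial word $w$ of $\beta$, the next letter is $0$. Hence $G_\beta$ lies inside $\Sigma_w$, whose closed inside lies in $V_w$. This proves (b).

To prove (c), let $\delta>0$, and let $h\in\mathcal H(V)$ satisfy $\operatorname{diam}h(G)<\delta$ for all $G\in\mathcal G$. Call a word $w$ of the tree *good* if there is a $g_w\in\mathcal H(V_w)$ such that
$$|hg_wa_w(x)-hg_wb_w(x)|<\delta\quad\text{for all }x\in X_w .$$
If $\operatorname{diam}h(V_w)<\delta$, then $w$ is good, with $g_w=\mathrm{id}$.

We claim that $w$ is good if all its children are good. The sets $V_{wk}$ form a null collection, so we may take $g_{wk}=\mathrm{id}$ for all but finitely many $k$. Let $g\in\mathcal H(V_w)$ be the composition of the others, which have disjoint supports. By Theorem 5(c),
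$$|hgf_wa_w(x)-hgf_wb_w(x)|<\delta\quad\text{for all }x\in X_w .$$
Since $X_w$ is compact and $hg$ is uniformly continuous, this inequality persists when $f_w$ is replaced by a sufficiently close homeomorphism $f'\in\mathcal H(V_w)$. Then $g_w=g\circ f'$ proves the claim.

Suppose the empty word is not good. By the claim, there is an infinite branch $\beta$ none of whose initial words is good. Each of these words $w$ has $\operatorname{diam}h(V_w)\ge\delta$. By compactness $\operatorname{diam}h(G_\beta)\ge\delta$, contrary to the choice of $h$. So the empty word is good, and $h\circ g_\emptyset\in\mathcal H(V)$ gives every pair diameter $<\delta$. ∎

## 6. Consequences.

A shrinkable decomposition of a manifold can be shrunk by homeomorphisms that are the identity off any prescribed open set containing its non-singleton elements [D1, Theorem 13.1]. In view of Theorem 6(a), the hypothesis of Theorem 6(c) therefore holds whenever $\mathcal G$ is shrinkable. Applying Theorem 6 to the pairing of Theorem 1 answers Daverman's question:

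**Corollary 1.** For every $n\ge4$, there is a null decomposition of $\mathbb R^n$ that has spherical frontiers and is not shrinkable.

The same reasoning applies when $\mathbb R^n$ is a chart in another manifold. The closed inside of a sphere is a retract of $\mathbb R^n$ [B3], so Theorem 6(b) shows that the elements of $\mathcal G$ are cell-like. A cell-like map between $n$-manifolds can be approximated by homeomorphisms ([S] for $n\ge5$ and [Q] for $n=4$), and the associated decomposition is then shrinkable. Hence:

**Corollary 2.** Every $n$-manifold $M$ without boundary, $n\ge4$, has a cell-like null decomposition $\mathcal G$ with spherical frontiers such that $M/\mathcal G$ is not a manifold.

In particular, the mismatch hypothesis cannot be removed from the theorem of [G2]. Together with Woodruff's theorem, we obtain:

**Corollary 3.** Let $n\ge3$. Every decomposition of $S^n$ with spherical frontiers is shrinkable if and only if $n=3$.

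**Remark.** As in the conjecture stated in [G1] and [G2], the spheres are required around the non-singleton elements. We make no claim about spheres around the singleton elements that are limits of non-singleton ones.
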